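\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ess}{ess}

\begin{document}

\title[Smooth points of higher secant varieties]{The singular loci of all secant varieties of Veronese surfaces, and smoothness along subsecant loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

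\begin{abstract}
We determine the singular locus of every secant variety of every Veronese surface. For $d\ge6$, with one classical exception, a proper secant variety $\sigma_k(v_d(\PP^2))$ is smooth at a form of border rank $k$ exactly when the form has a unique apolar scheme $Z$ of length $k$ and $H^1(\II_Z^2(d))=0$. For arbitrary $k,d,n$, apart from two known exceptions, we give a necessary and sufficient condition for smoothness of $\sigma_k(v_d(\PP^n))$ at every point of every subsecant locus, and at every point when $k\le n+1$. We show that smoothness at these points does not depend on $n$. For $k\le d+1$ we express the answer through the Hilbert scheme of points and the position of the apolar scheme with respect to lines and conics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is $\CC$. For a projective variety $X\subset\PP^N$, the \emph{$k$-th secant variety} $\sigma_k(X)$ is the smallest closed set containing the span of any $k$ points of $X$. We take $X=v_d(\PP^n)\subset\PP(S^dV)$, where $\dim V=n+1$, and we assume $d\ge3$ and $k\ge2$; the case $d=2$ is that of symmetric matrices. The points of $\sigma_k(X)\setminus\sigma_{k-1}(X)$ are the forms of \emph{border rank} $k$. If $\sigma_k(X)$ is \emph{proper}, that is, different from $\PP^N$, then it is singular along $\sigma_{k-1}(X)$. So the problem of the singular locus is the following.
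\begin{center}
Which forms of border rank $k$ are smooth points of $\sigma_k(v_d(\PP^n))$?
\end{center}

For $n=1$ they all are, by a classical result. The cases $k=2$ and $k=3$ are due to Kanev \cite{Kan} and Han \cite{Han}. When $d$ is large compared with $k$, the problem can be approached through the Hilbert scheme of points \cite{BuBu,BK,CLPS}; see also \cite{GKM} for the points of Waring rank $k$ in that range.

Without a positivity assumption, the main results are those of Furukawa and Han \cite{FH}. They study the \emph{$m$-subsecant locus}, the union of the varieties $\sigma_k(v_d(\PP^m))$ over all $m$-planes $\PP^m\subsetneq\PP^n$, and they decide whether its \emph{general} point is singular. They leave two problems open \cite[\S6]{FH}: the special points of these loci for $m\ge2$, and the points outside all of them. The second problem is already delicate for $n=2$, where Angelini and Chiantini \cite{AC} found a non-normal point of $\sigma_{14}(v_8(\PP^2))$.

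Our first theorem settles both problems for forms in three variables, for all $k$ and $d$. A finite scheme $Z$ is \emph{apolar} to $F$ if $F$ lies in the span of $v_d(Z)$.

\begin{theorem}\label{thm:plane}
Let $F$ be a ternary form of degree $d$ and border rank $k$. Consider the condition
\begin{equation}\tag{U}\label{U}
\text{exactly one scheme $Z\subset\PP^2$ of length $k$ is apolar to $F$, and $H^1(\PP^2,\II_Z^2(d))=0$.}
\end{equation}
\begin{enumerate}
\item[(i)] If $\sigma_k(v_d(\PP^2))$ is proper, $d\ge6$ and $(k,d)\ne(9,6)$, then it is smooth at $F$ if and only if \eqref{U} holds.
\item[(ii)] If $d\le5$, then $\sigma_k(v_d(\PP^2))$ is smooth at $F$. If $(k,d)=(9,6)$, it is smooth at $F$ if and only if the cubics annihilating $F$ form a one-dimensional space.
\item[(iii)] If $n\ge3$ and $(k,d,n)\ne(4,3,3)$, then $\sigma_k(v_d(\PP^n))$ is smooth at $F$ if and only if \eqref{U} holds.
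\end{enumerate}
\end{theorem}

The generic rank of ternary forms is about $d^2/6$. Up to about $d^2/8$, all singularities come from plane curves. Put
\[
j_1=\lceil (d+2)/2\rceil,\qquad j_2=d+1,\qquad j_3=\lceil 3d/2\rceil .
\]
For $e=1,2,3$, let $\Lambda_e$ be the closure of the set of sums of $k-j_e$ powers $v^d$ and a form in the span of $v_d(C)$, where $C$ varies over the plane curves of degree $e$. It is empty if $k<j_e$ and irreducible otherwise.

\begin{corollary}\label{cor:curves}
Assume the hypotheses of Theorem~\ref{thm:plane}(i).
\begin{enumerate}
\item[(i)] Suppose $8k<(d+3)^2$, and let $Z$ be a scheme of length $k$ apolar to a singular point of border rank $k$. Then some curve $C$ of degree $e$, with $1\le e<(d+3)/2$, satisfies $2\deg(Z\cap C)\ge e(d+3-e)$.
\item[(ii)] If $k\le2d-3$, then $\Sing\sigma_k(v_d(\PP^2))=\sigma_{k-1}(v_d(\PP^2))\cup\Lambda_1\cup\Lambda_2\cup\Lambda_3$.
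\end{enumerate}
\end{corollary}

In more variables, a form of border rank $k$ need not have an apolar scheme of length $k$. As a substitute we use the unrestrictions of Jagie{\l}{\l}a and Jelisiejew \cite{JJ}. Let $\ess(F)$ be the smallest subspace $W\subset V$ with $F\in S^dW$; the form $F$ is \emph{concise} if $\ess(F)=V$. Let $M\subset S^d\CC^k$ be the variety of concise forms of border rank $k$ in $k$ variables, and define
\[
\Phi:M\times\Hom(\CC^k,V)\longrightarrow S^dV,\qquad (T,\alpha)\longmapsto\alpha(T).
\]
An \emph{unrestriction} of $F$ is a point of $\Phi^{-1}(F)$. The group $\GL_k$ acts on the unrestrictions of $F$.

\begin{theorem}\label{thm:general}
Let $F\in S^dV$ have border rank $k$. Assume that $F$ is not concise or that $k\le n+1$, and that $(k,d,n)\ne(3,4,2),(4,3,3)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma_k(v_d(\PP V))$ is smooth at $F$.
\item[(ii)] $\sigma_k(v_d(\PP V'))$ is smooth at $F$ for every vector space $V'\supset\ess(F)$.
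\item[(iii)] $F$ has exactly one unrestriction $(T,\alpha)$ up to $\GL_k$, the form $T$ is a smooth point of $M$, and the differential of $\Phi$ has rank $k(n+1)$ at $(T,\alpha)$.
\end{enumerate}
\end{theorem}

For $k\le d+1$ the criterion can be read on the smoothable component $\cH\subset\Hilb_k(\PP^n)$, which we take with its reduced structure.

\begin{theorem}\label{thm:small}
In the situation of Theorem~\ref{thm:general}, assume $k\le d+1$.
\begin{enumerate}
\item[(i)] If $F$ is a smooth point, then exactly one $Z\in\cH$ is apolar to $F$. This scheme is Gorenstein, it is a smooth point of $\cH$, and none of its proper subschemes is apolar to $F$.
\item[(ii)] Conversely, let $Z$ be a smooth point of $\cH$ which is apolar to $F$ and has no proper subscheme apolar to $F$. Then $F$ is a smooth point provided that
\begin{equation}\tag{$*$}\label{star}
\deg(Z\cap L)\le\tfrac{d+1}{2}\ \text{ for all lines $L$},\qquad \deg(Z\cap C)\le d\ \text{ for all conics $C$}.
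\end{equation}
\item[(iii)] If the scheme $Z$ in (ii) is a smooth point of $\Hilb_k(\PP^n)$, then \eqref{star} is also necessary.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For the two triples excluded in Theorem~\ref{thm:general}, every form of border rank $k$ is a smooth point, and (i) does not imply (ii) \cite{Han,FH}.

(b) Chiu, Danelon and Draisma \cite{CDD} proved that the singular locus of any variety of tensors stabilizes for $n\gg0$. For our varieties, Theorem~\ref{thm:general} says that one unused variable is enough.

(c) Gorenstein schemes of local embedding dimension at most $3$ are smoothable and are smooth points of the Hilbert scheme (see \cite{CN}). Hence \eqref{star} alone decides smoothness in Theorem~\ref{thm:small} when $k\le5$ or $\dim\ess(F)\le4$. For example, let $k=4$, $n\ge3$ and $d\ge4$. Singular points of border rank $4$ then occur only for $d=4$, when $Z$ meets a line in length $3$, and for $d=6$, when $Z$ is collinear. This completes the description of the fourth secant variety in \cite{FH}.
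\end{remark}

Here is the plan. In \S\ref{sec:prep} we set up an incidence variety over $\cH$ and relate its failure to embed to curves of low degree. In \S\ref{sec:general} we prove Theorem~\ref{thm:general}, using the torus action that scales an unused variable. In \S\ref{sec:plane} we treat ternary forms. There the incidence is proper over the forms of border rank $k$, and its canonical class is nef for $d\ge6$; together these facts give Theorem~\ref{thm:plane}(i). Theorem~\ref{thm:small} is proved in \S\ref{sec:small}, and \S\ref{sec:end} says what remains open.

\section{Some properties of apolar schemes}\label{sec:prep}

From now on we work with affine cones, and write $\sigma_k(V)\subset S^dV$ for the cone over $\sigma_k(v_d(\PP V))$. Let $S=\Sym V^*$. We identify $S^dV$ with $S_d^*$ so that $v^d$ is evaluation at $v$. For $c\in S_e$, the derivative $c\cdot F\in S^{d-e}V$ is the functional $g\mapsto F(cg)$.

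\subsection{The incidence variety}

A \emph{distribution of degree $j$} is a linear functional $\phi$ on $H^0(\OO_Z(j))$ for some finite scheme $Z\subset\PP^n$, identified with the functional it induces on any larger finite scheme. Distributions can be multiplied by local functions. The annihilator of $\phi$ defines the smallest scheme $Z(\phi)$ carrying $\phi$, and we write $\ell(\phi)$ for its length. We also use $\ell$ for lengths of modules.

The module $\OO\phi\simeq\OO_{Z(\phi)}$ consists of all distributions of degree $j$ on $Z(\phi)$, as one sees by comparing dimensions. So $Z(\phi)$ is Gorenstein. For a closed subscheme $C\subset\PP^n$ it follows that
\begin{equation}\label{eq:residual}
\ell(\II_C\phi)=\ell(\phi)-\deg(Z(\phi)\cap C),\qquad
\ell\{\chi\in\OO\phi:\II_C\chi=0\}=\deg(Z(\phi)\cap C).
\end{equation}
A \emph{relation of degree $j$} is a nonzero distribution of degree $j$ that vanishes on $S_j$. Its length is at least $j+2$, because shorter schemes impose independent conditions on $S_j$.

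Let $\cA_j$ be the vector bundle on $\cH$ with fibres $H^0(\OO_Z(j))$. Let $\overline B$ be the total space of $\cA_d^\vee$, and let $B\subset\overline B$ be the open set of pairs $(Z,\phi)$ with $Z(\phi)=Z$. The variety $\overline B$ is irreducible of dimension $k(n+1)$, and
\[
f:\overline B\longrightarrow\sigma_k(V),\qquad (Z,\phi)\longmapsto\phi|_{S_d}
\]
is dominant. Its image consists of the forms with an apolar scheme in $\cH$. If $k\le d+1$, then $\overline B$ is a subbundle of $\cH\times S^dV$, so $f$ is proper and surjective (cf.\ \cite[Proposition 2.5]{BuBu}).

We will use the following standard fact. If $f$ is proper over a neighbourhood of $F$, $f^{-1}(F)=\{b\}$, and $df_b$ is injective, then $f$ is a closed immersion, hence an isomorphism, over a neighbourhood of $F$.

\begin{lemma}\label{lem:tangent}
Let $b=(Z,\phi)\in B$. Then $T_bB$ is naturally a space of distributions of degree $d$ killed by $\II_Z^2$, and $df_b$ is restriction to $S_d$. Moreover:
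\begin{enumerate}
\item[(i)] $T_bB$ contains $g\mapsto\phi(a\,\partial_wg)$ for all $a\in H^0(\OO_Z(1))$ and $w\in V$.
\item[(ii)] If $\Hilb_k(\PP^n)$ is smooth at $Z$, then $df_b$ is injective if and only if $H^1(\II_Z^2(d))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A first-order deformation $(Z_\epsilon,\phi_\epsilon)$ defines $\psi$ by $\phi_\epsilon(g)=\phi(g)+\epsilon\psi(g)$ for local sections $g$ of $\OO(d)$. The ideal of $Z_\epsilon$ contains $\II_Z^2$, so $\II_Z^2\psi=0$. This ideal is the annihilator of $\phi_\epsilon$, so $\psi$ determines the deformation.

For (i), move the embedding of $Z$ by the maps $V^*\to H^0(\OO_Z(1))$, $y\mapsto y+t\,y(w)a$, and differentiate at $t=0$.

In (ii), Gorenstein duality gives $\dim T_bB=k+\dim\Hom(\II_Z/\II_Z^2,\OO_Z)=\ell(\OO/\II_Z^2)$. Hence $T_bB$ is the whole dual of $H^0((\OO/\II_Z^2)(d))$. So $df_b$ is injective if and only if $S_d\to H^0((\OO/\II_Z^2)(d))$ is surjective.
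\end{proof}

\subsection{Relations and the curves containing them}

The next lemma makes no assumption on how two apolar schemes overlap.

\begin{lemma}\label{lem:half}
Let $b=(Z,\phi)\in B$. Suppose that the fibre of $f$ through $b$ has a second point, or that $df_b$ is not injective. Then there is a relation $\psi$ of degree $d$ such that
\[
\ell(\psi)\le2\deg(Z\cap C)\quad\text{for every closed subscheme $C\supset Z(\psi)$.}
\]
In particular, $\ell(\psi)\le2k$.
\end{lemma}

\begin{proof}
Take $\psi=\phi-\phi'$ for a second point $(Z',\phi')$, or take a nonzero $\psi\in\ker df_b$. In the first case $\psi\ne0$, since $\phi'=\phi$ would force $Z'=Z$. Put $j=\deg(Z\cap C)$ and $Q=(\OO\phi+\OO\psi)/\OO\phi$. The module $\OO\psi\cap\OO\phi$ is killed by $\II_C$, so \eqref{eq:residual} gives $\ell(\psi)\le j+\ell(Q)$.

In the first case $\II_C\phi'=\II_C\phi$ has length $k-j$, and $Q$ is a quotient of $\OO\phi'/\II_C\phi'$. In the second case $\II_Z\psi\subset\OO\phi$, so $Q$ is a cyclic module killed by $\II_Z+\II_C$. Either way $\ell(Q)\le j$.
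\end{proof}

Statements like (i) below are well known (cf.\ \cite{BGI}), and (ii) is the usual application of Bogomolov's theorem to Cayley--Bacharach schemes (cf.\ \cite{Laz}). We include proofs because we need them for non-reduced schemes.

\begin{lemma}\label{lem:relations}
Let $\psi$ be a relation of degree $j\ge2$, and put $\Gamma=Z(\psi)$ and $\gamma=\ell(\psi)$.
\begin{enumerate}
\item[(i)] If $\gamma\le2j+2$, then either $\Gamma$ lies on a line, or $\gamma=2j+2$ and $\Gamma$ lies on a conic.
\item[(ii)] If $n=2$ and $4\gamma<(j+3)^2$, then $\Gamma$ lies on a curve of degree $e$ with $1\le e<(j+3)/2$ and $e(j+3-e)\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Trivialize $\OO_\Gamma(1)$ by a linear form. Let $A_i\subset A=H^0(\OO_\Gamma)$ be the image of $S_i$, and put $\delta_i=\dim A_i/A_{i-1}$. Let $s$ be the least index with $A_s=A$, so that $s\ge j+1$. By Macaulay's bound, if $\delta_i\le1$ for some $i\ge1$, then all later terms are at most $1$.

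If $\delta_j\ge2$, the bound on $\gamma$ forces $(\delta_0,\dots,\delta_s)=(1,2,\dots,2,1)$ with $s=j+1$. Then $\gamma=2j+2$, and $\Gamma$ spans a plane and lies on a conic in it.

Otherwise $\delta_{s-1}=\delta_s=1$. Let $\psi_0\ne0$ be a functional on $A$ vanishing on $A_{s-1}$. For $x\in S_1$, the functional $x\psi_0$ lies in the two-dimensional space $(A/A_{s-2})^*$. Hence $Z(\psi_0)$ lies on a line $L$, and $\deg(\Gamma\cap L)\ge\ell(\psi_0)\ge j+2$. If $x\in S_1$ vanishes on $L$, then $x\psi$ vanishes on $S_{j-1}$ and has length at most $j$ by \eqref{eq:residual}. So $x\psi=0$, and $\Gamma\subset L$.

(ii) View $\psi$ as an element of $H^1(\II_\Gamma(j))^*=\Ext^1(\II_\Gamma(j+3),\OO)$. It generates the dualizing module of $\Gamma$. So the extension is a rank two bundle $E$ with $c_1=j+3$ and $c_2=\gamma$, together with a section whose zero scheme is $\Gamma$. By Bogomolov's theorem there is an exact sequence
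\[
0\to\OO(j+3-e)\to E\to\II_Y(e)\to0
\]
with $Y$ finite and $2e<j+3$. Thus $\gamma=e(j+3-e)+\deg Y$. The section has a finite zero scheme, so it does not lie in $\OO(j+3-e)$. Its image is a nonzero form of degree $e$ vanishing on $\Gamma$.
\end{proof}

\section{Smoothness in an arbitrary number of variables}\label{sec:general}

We call a form of border rank $k$ \emph{stably smooth} if it satisfies (ii) of Theorem~\ref{thm:general}. For $P\in S^d(W\oplus U)$ write $P=P_0+\dots+P_d$ with $P_i\in S^{d-i}W\otimes S^iU$. The map $P\mapsto P_0$ retracts $\sigma_k(W\oplus U)$ onto $\sigma_k(W)$, which is the fixed locus of the $\CC^*$-action scaling $U$. Hence, if $\sigma_k(W\oplus U)$ is smooth at a point of $S^dW$, so is $\sigma_k(W)$.

\subsection{Adding variables}

We need one consequence of the trichotomy of Furukawa and Han.

\begin{lemma}\label{lem:FH}
Let $W\subsetneq V$ and $(k,d,n)\ne(3,4,2),(4,3,3)$. If $\sigma_k(V)$ is smooth at some $F\in S^dW$ of border rank $k$, then $\dim\sigma_k(W)=k\dim W$.
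\end{lemma}

\begin{proof}
This is clear if $\dim W\ge k$. Otherwise \cite[Theorems 1--3]{FH} apply. In their ranges (ii) and (iii), the variety $\sigma_k(W)$ lies in $\Sing\sigma_k(V)$ or in $\sigma_{k-1}(V)$. In their range (i), it has dimension $k\dim W$ by \cite{AH}.
\end{proof}

In particular, $\dim\sigma_k(W)=k\dim W$ whenever $S^dW$ contains a stably smooth form.

\begin{proposition}\label{prop:bundle}
Assume $\dim\sigma_k(W)=k\dim W$. Let $\Omega\subset\sigma_k(W)$ be the open set of points at which $\sigma_k(W\oplus\CC)$ is smooth. Then $\Omega$ is smooth, and there is a subbundle $E\subset\Omega\times S^{d-1}W$ of rank $k$ such that, for every vector space $U$, the map
\[
\{P\in\sigma_k(W\oplus U):P_0\in\Omega\}\longrightarrow E\otimes U,\qquad P\longmapsto(P_0,P_1)
\]
is an isomorphism. In particular, every $\sigma_k(W\oplus U)$ is smooth along $\Omega$.
\end{proposition}

\begin{proof}
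We have seen that $\Omega$ is smooth, and we may assume it is not empty. By hypothesis, the map $(v_i)\mapsto\sum v_i^d$ has injective differential at a general point of $W^k$. So the forms $v_1^{d-1},\dots,v_k^{d-1}$ are linearly independent there.

First let $U=\CC u$. The preimage of a non-empty affine open subset of $\Omega$ is the spectrum of a graded domain $A=\bigoplus_{i\ge0}A_i$, where $A_0$ is the coordinate ring of that subset. By smoothness, $A_+/A_+^2$ is a locally free graded $A_0$-module of rank
\[
\dim\sigma_k(W\oplus\CC u)-\dim\sigma_k(W)\le k.
\]
At a general point $\sum v_i^d$ there are $k$ independent tangent vectors $v_i^{d-1}u$ of weight one. Hence the summand of degree one has rank $k$. The other summands are locally free of rank zero, so they vanish. By the graded Nakayama lemma, $\Sym_{A_0}A_1\to A$ is surjective. It is bijective because both rings are domains of the same dimension.

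The coefficients of $P_1$ generate $A_1$ over $A_0$. This gives the subbundle $E$ and the assertion for $U=\CC u$. It also gives $P_i=\gamma_i(P_0,P_1)$ for morphisms $\gamma_i:E\to S^{d-i}W$ which are homogeneous of degree $i$ on the fibres.

For arbitrary $U$, view $P_i$ as a polynomial map $U^*\to S^{d-i}W$. Each $y\in U^*$ induces a map $\sigma_k(W\oplus U)\to\sigma_k(W\oplus\CC)$. So every $P\in\sigma_k(W\oplus U)$ with $P_0\in\Omega$ satisfies
\[
(P_0,P_1)\in E\otimes U,\qquad P_i(y)=\gamma_i(P_0,P_1(y))\quad\text{for all $y$ and $i\ge2$}.
\]
These conditions define the graph of a morphism on the irreducible variety $E\otimes U$. Our set is closed in this graph. It contains the entire fibre over a general $\sum v_i^d\in\Omega$, namely the forms $\sum(v_i+u_i)^d$ with $u_i\in U$. Therefore it equals the graph.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Every $P\in\sigma_k(V\oplus\CC^k)$ has $\dim\ess(P)\le k$. If $P_d\in S^d\CC^k$ is concise, then $\ess(P)$ is the graph of a linear map $\alpha:\CC^k\to V$, which depends regularly on $P$. Thus
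\begin{equation}\label{eq:graph}
M\times\Hom(\CC^k,V)\simeq\{P\in\sigma_k(V\oplus\CC^k):P_d\text{ is concise}\},
\end{equation}
and $\Phi$ corresponds to $P\mapsto P_0$.

The next lemma is a symmetric form of the factorization of degenerations in \cite{JJ}, which extends an observation of Buczy\'nski. Let $\mathbb K$ be the algebraically closed field of convergent Puiseux series in $t$.

\begin{lemma}\label{lem:lift}
Let $F(t)=\sum_{i=1}^kv_i^d$ with $v_i\in V\otimes\mathbb K$. Assume that the $v_i^{d-1}$ are linearly independent and that $F(t)$ has a limit at $t=0$. Then $F(t)=\Phi(T(t),\alpha(t))$ for an arc having a limit in $M\times\Hom(\CC^k,V)$.
\end{lemma}

\begin{proof}
Suppose that we have lifts $\tilde v_i$ of the $v_i$ to $\tilde V=V\oplus U$ such that $P=\sum\tilde v_i^d$ has a limit $P(0)$. We start with $U=0$. Assume that $m=\dim\ess(P(0))<k$, and choose a projection $p$ of $S^{d-1}\tilde V$ onto the $m$-dimensional space of first derivatives of $P(0)$. There is a nonzero $\lambda\in\mathbb K^k$ with $p(\sum\lambda_i\tilde v_i^{d-1})=0$. With a new variable $u$, put
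\[
P'=\sum(\tilde v_i+t^\mu\lambda_iu)^d .
\]
The coefficient of $u$ is nonzero. So there is a $\mu\in\mathbb Q$ for which $P'(0)$ exists and involves $u$.

If $\dim\ess(P'(0))\le m$, then $\ess(P'(0))$ is the graph of a functional $c$ on $\ess(P(0))$. The coefficient of $u$ in $P'(0)$ is then the derivative of $P(0)$ along $c$. It is killed by $p$, so $c=0$. Then $P'(0)$ does not involve $u$, a contradiction.

Repeating this step, we reach $\dim\ess(P(0))=k$. The spaces $\ess(P(t))$ then have constant dimension near $t=0$. A trivialization of this family gives $T(t)$, and the projection to $V$ gives $\alpha(t)$.
\end{proof}

\begin{corollary}\label{cor:frames}
Take $W=V$ in Proposition~\ref{prop:bundle}. Then $\Phi^{-1}(\Omega)\to\Omega$ is the frame bundle of $E$.
\end{corollary}

\begin{proof}
By \eqref{eq:graph}, $\Phi^{-1}(\Omega)$ is a $\GL_k$-invariant open subset of $E\otimes\CC^k=\Hom((\CC^k)^*,E)$. It consists of isomorphisms, since $P_d(y)=\gamma_d(P_0,P_1(y))$ is concise. Lemma~\ref{lem:lift}, applied to a general arc through a given point of $\Omega$, shows that it meets every fibre.
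\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i)$\Rightarrow$(ii). Smoothness passes to subspaces, so it suffices to treat $V'\supset V$. If $F$ is concise, then $k=n+1$, and $\sigma_k(V\oplus U)$ is isomorphic to $M\times\Hom(V,U)$ near $F$, as in \eqref{eq:graph}. Otherwise choose a hyperplane $W\subset V$ with $F\in S^dW$, and apply Lemma~\ref{lem:FH} and Proposition~\ref{prop:bundle}.

(ii)$\Rightarrow$(iii). This follows from Lemma~\ref{lem:FH} and Corollary~\ref{cor:frames}.

(iii)$\Rightarrow$(i). Since $\dim\sigma_k(V)\le k(n+1)$, equality holds, and $\Phi$ has constant rank near $(T,\alpha)$. So it maps a small analytic neighbourhood of $(T,\alpha)$ onto a smooth branch $\Sigma$ of $\sigma_k(V)$ at $F$.

Suppose there is another branch. A dense Zariski open subset of $\sigma_k(V)$ consists of sums $\sum v_i^d$ with independent $v_i^{d-1}$. Choose an arc through $F$ in the other branch whose general point lies in this subset and not in $\Sigma$. By Lemma~\ref{lem:lift} the arc lifts. The limit of the lift is an unrestriction of $F$, so after acting by $\GL_k$ it is $(T,\alpha)$. Then the arc lies in $\Sigma$, a contradiction.
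\end{proof}

\subsection{Comparison with the incidence variety}

\begin{proposition}\label{prop:compare}
Let $F\in S^dV$ have border rank $k$.
\begin{enumerate}
\item[(i)] Suppose $F=f(b)$ with $b\in B$. Then $F$ is stably smooth if and only if $B$ is smooth at $b$ and $f:\overline B\to\sigma_k(V)$ is an isomorphism over a neighbourhood of $F$.
\item[(ii)] If $k\le d+1$ and $F$ is stably smooth, then $F\in f(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A pair $(Z,\phi)\in B$ defines an unrestriction. Indeed, put $A=H^0(\OO_Z(1))$, let $T\in S^dA^*$ be the concise form $a\mapsto\phi(a^d)$, and let $\alpha:A^*\to V$ be the natural map. The form $T$ has border rank $k$ because $Z$ is smoothable.

The pair can be recovered from $(T,\alpha)$. The scheme $Z\subset\PP(A^*)$ is linearly independent, hence cut out by quadrics. Since $d\ge3$ and $Z(\phi)=Z$, these are exactly the quadrics annihilating $T$. Then $\alpha$ gives the embedding into $\PP V$, and $T$ gives $\phi$.

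Let $F$ be stably smooth. By Corollary~\ref{cor:frames}, the dominant map $B\cap f^{-1}(\Omega)\to\Omega$ is injective. By Zariski's main theorem it is an isomorphism onto an open set $O\ni F$. Its inverse is a section of $f$ over $O$, whose image is both closed and dense in $f^{-1}(O)$. So $f$ is an isomorphism over $O$.

Conversely, suppose that $f$ identifies a smooth open subset of $B$ with a neighbourhood $O$ of $F$. Send a point $(Z,\phi,a)$ of the bundle $\cA_1$ over $O$ to the form
\[
P(y,s)=\phi((y+sa)^d)\in S^d(V\oplus\CC),\qquad y\in V^*,\ s\in\CC .
\]
Here $P_0=f(Z,\phi)$, and $P_1$ is $d$ times $(a\phi)|_{S_{d-1}}$.

If $P_1=0$, the tangent vectors in Lemma~\ref{lem:tangent}(i) lie in $\ker df$, so they vanish. Euler's formula gives $\sum_i\partial_i(y_ih)=(n+d)h$ for local sections $h$ of $\OO(d-1)$. Hence $a\phi=0$, and so $a=0$.

Our map is therefore a closed immersion of a smooth irreducible variety into $\{P:P_0\in O\}$. The general points of its image are the general sums of $k$ powers in $S^d(V\oplus\CC)$. So the image is the part of $\sigma_k(V\oplus\CC)$ over $O$. Since $\dim\sigma_k(V)=\dim B=k(n+1)$, Proposition~\ref{prop:bundle} shows that $F$ is stably smooth.

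(ii) Let $(T,\alpha)$ be the unrestriction of $F$. As $k\le d+1$, the form $T$ comes from a pair $(Z,\phi)$ with $Z\subset\PP^{k-1}$ smoothable of length $k$. Conciseness of $T$ forces $(\CC^k)^*\simeq H^0(\OO_Z(1))$ and $Z(\phi)=Z$. By Corollary~\ref{cor:frames}, the map $a\mapsto(a\phi)|_{S^{d-1}V^*}$ is injective. So $S^{d-1}V^*\to H^0(\OO_Z(d-1))$ is surjective. Thus $\alpha$ embeds $Z$, and the nearby reduced schemes, into $\PP V$. This gives a point of $B$ over $F$.
\end{proof}

\section{Case of ternary forms}\label{sec:plane}

In this section $\dim V=3$ and $\sigma_k=\sigma_k(V)$. By Fogarty's theorem \cite{Fo}, $\cH=\Hilb_k(\PP^2)$ is smooth and irreducible. In particular, a form with an apolar scheme of length $r$ has border rank at most $r$.

\subsection{Properness of the incidence}

\begin{lemma}\label{lem:join}
Let $1\le b\le d+2$ and $r\ge0$, and put $h=bd-b(b-3)/2$. Let $\Lambda(b,r)$ be the set of $F\in S^dV$ such that $c\cdot F$ has border rank at most $r$ for some nonzero $c\in S_b$. Then $\Lambda(b,r)$ is closed and irreducible. Its general member is a sum of $r$ general powers and a general point in the span of $v_d(C)$, for a general curve $C$ of degree $b$. Moreover,
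\[
\Lambda(b,r)\subset\sigma_{r+\lceil h/2\rceil}.
\]
\end{lemma}

\begin{proof}
For $c\ne0$ the linear map $F\mapsto c\cdot F$ is surjective; its target is zero if $b>d$. So the pairs $([c],F)$ as in the statement form a closed irreducible subset of $\PP(S_b)\times S^dV$.

For a general pair, $C=\{c=0\}$ is smooth and $c\cdot F$ is a combination of $r$ powers of points outside $C$. Subtracting suitable multiples of their $d$-th powers from $F$ leaves a form killed by $c$. Such forms make up the span of $v_d(C)$, a vector space of dimension $h$. Irreducible curves are never defective, so the $\lceil h/2\rceil$-th secant variety of $v_d(C)$ fills this span.
\end{proof}

By \eqref{eq:residual}, for $(Z,\phi)\in B$ and a curve $C$ of degree $b$ we have
\begin{equation}\label{eq:meet}
\deg(Z\cap C)\ge j\quad\Longrightarrow\quad f(Z,\phi)\in\Lambda(b,k-j).
\end{equation}

To find the singular points we must control every branch of $\sigma_k$ at $F$. For this it is not enough that $F$ have some apolar scheme of length $k$, which is shown for $k\le d+3$ in \cite{Ma,JM}. We need $f$ to be proper. The proof uses the classical dictionary between secant spaces of a curve and subbundles of rank two extensions \cite{LN}, applied to a degenerating plane curve.

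\begin{proposition}\label{prop:proper}
Over $\sigma_k\setminus\sigma_{k-1}$ the map $f$ is proper and surjective, and its fibres lie in $B$.
\end{proposition}

\begin{proof}
If $\ell(\phi)<k$, then $f(Z,\phi)\in\sigma_{k-1}$. This proves the last assertion. Surjectivity follows from properness and dominance, so it remains to prove properness.

We may assume $\sigma_k\ne\sigma_{k-1}$. Then $k\le\frac13\binom{d+2}2+1=(d^2+3d+8)/6$ by \cite{AH}. For $a=\lceil2d/3\rceil$ it follows that
\begin{equation}\label{eq:a}
k<\frac{(d+3)(2d+3)}9\le\binom{a+2}2,\qquad k<\frac{2d(d+7)}9\le a(d+3-a).
\end{equation}
Let $R=\CC[[t]]$, with fraction field $K$. Let $(Z,\phi)$ be a $K$-point of $\overline B$ whose image $F$ has coefficients in $R$ and special fibre $F_0\notin\sigma_{k-1}$. We must extend $(Z,\phi)$ over $R$.

\smallskip
\emph{Step 1: an extension on a family of curves.}
By \eqref{eq:a} there is $g\in S_a\otimes R$ vanishing on $Z$, with $g_0\ne0$. It defines a flat family of plane curves $D$, possibly non-reduced, with dualizing sheaf $\omega=\OO_D(a-3)$. The form $F$ is a functional on the free module $H^0(\OO_D(d))$, and $H^1(\OO_D(d))=0$. By relative duality, $F$ is the class of an extension
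\[
0\to\omega\to\mathcal E\to\OO_D(d)\to0,
\]
whose special fibre has class $F_0$.

Likewise, $\phi$ is the class of an extension $0\to\omega_K\to Q\to\OO_Z(d)\to0$ on $D_K$, whose pullback to $\OO_{D_K}(d)$ is $\mathcal E_K$. We obtain a surjection $\mathcal E_K\to Q$ with kernel isomorphic to $\II_{Z/D_K}(d)$. Extend it to an $R$-flat quotient $\mathcal E\to\mathcal Q$ with kernel $\mathcal L$. The special fibre $L$ of $\mathcal L$ is a subsheaf of $\mathcal E_0$, and
\begin{equation}\label{eq:chi}
\chi(L(\nu))=\chi(\OO_{D_0}(d+\nu))-k\quad\text{for all $\nu$}.
\end{equation}

\smallskip
\emph{Step 2: the shape of the limit.}
Let $L'=L\cap\omega_0$, and let $L''$ be the image of $L$ in $\OO_{D_0}(d)$. Every nonzero ideal sheaf on $\PP^2$ is the product of a principal ideal and the ideal of a finite scheme. So $L''$ is the image of $c\,\II_Y$, where $Y$ is finite and $c$ is a factor of $g_0$, of degree $e\le a$ say.

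Similarly, $L'$ has finite colength in $(g_0/c')\,\omega_0\simeq\omega_{C'}$, where $c'$ is a factor of $g_0$ and $C'=\{c'=0\}$. Comparing leading coefficients in \eqref{eq:chi} gives $\deg c'=e$. With $C=\{c=0\}$, the constant terms give
\begin{equation}\label{eq:count}
k=\chi(\OO_C(d))+\deg Y-\chi(L')\ \ge\ \chi(\OO_C(d))+\deg Y-\chi(\omega_{C'})=\deg Y+e(d+3-e).
\end{equation}
The function $x(d+3-x)$ decreases for $x\ge(d+3)/2$. Since $e\le a$, the inequalities \eqref{eq:a} and \eqref{eq:count} imply $2e\le d+2$.

\smallskip
\emph{Step 3: $e=0$.}
The pullback of $\mathcal E_0$ to $L''$ is the pushout of $0\to L'\to L\to L''\to0$ along $L'\subset\omega_0$. As $c'L'=0$, its class maps to zero under multiplication by $c'$ in
\[
\Ext^1(L'',\omega_0(e))=H^0(L''(-e))^*.
\]
This says that $F_0$ vanishes on $cc'H^0(\II_Y(d-2e))$. If $e\ge1$, then $F_0\in\Lambda(2e,\deg Y)$. For $b=2e$ we have $h/2=e(d+3-e)-3e/2$ in Lemma~\ref{lem:join}. By \eqref{eq:count}, the border rank of $F_0$ is then at most $k-\lfloor3e/2\rfloor<k$, a contradiction.

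\smallskip
Thus $e=0$ and $L'=0$. The map $\mathcal L\to\OO_D(d)$ is injective on the special fibre, so its cokernel is $\OO_{\mathcal Z}(d)$ for a flat family $\mathcal Z$ extending $Z$. We get an exact sequence
\[
0\to\omega\to\mathcal Q\to\OO_{\mathcal Z}(d)\to0 .
\]
Its class in $\Ext^1(\OO_{\mathcal Z}(d),\omega)=\Hom_R(H^0(\OO_{\mathcal Z}(d)),R)$ extends $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane} and Corollary~\ref{cor:curves}}

Let $F$ have border rank $k$. The vanishing in \eqref{U} implies $H^1(\II_Z(d))=0$, so that $Z$ and $F$ determine $\phi$. Hence Lemma~\ref{lem:tangent} and Proposition~\ref{prop:proper} give
\begin{equation}\label{eq:Uiso}
\text{\eqref{U} holds}\iff\text{$f$ is an isomorphism over a neighbourhood of $F$.}
\end{equation}
In particular, \eqref{U} implies that $\sigma_k$ is smooth at $F$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
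(i) By \cite{AH} and \cite[Theorem 1.1]{COV}, we have $\dim\sigma_k=3k$, and a general point of $\sigma_k$ has a unique decomposition. So $f$ is birational.

Let $H$ be the nef class on $\cH$ of the divisor of schemes meeting a fixed line. It is standard that $K_\cH=-3H$ and $c_1(\cA_j)=c_1(\cA_0)+jH$. Hence
\[
K_B=K_\cH+c_1(\cA_d)=(d-3)H+c_1(\cA_0).
\]
On $B$, the pairing $(x,y)\mapsto\phi(xy)$ between $\cA_0$ and $\cA_d$ is perfect. So $2c_1(\cA_0)+dH=0$ in the Picard group of $B$, and
\[
2K_B=(d-6)H .
\]

Let $O$ be the smooth locus of $\sigma_k\setminus\sigma_{k-1}$. Over $O$, the map $f$ is a proper birational morphism of smooth varieties. Its ramification divisor $K_B-f^*K_O$ is effective and exceptional, and it is $f$-nef because $d\ge6$. By the negativity lemma \cite[Lemma 3.39]{KM} it is zero. So $f$ is \'etale over $O$, hence an isomorphism there. Now apply \eqref{eq:Uiso}.

\smallskip
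(ii) We use the following observation, as in \cite{LO}. Suppose that a symmetric or skew bilinear form $\beta_G$ depends linearly on $G$, has rank at most $\rho$ on $\sigma_k$, and has rank $\rho$ at $F$. Then, for $s,s'\in\ker\beta_F$, the functional $G\mapsto\beta_G(s,s')$ vanishes on $T_F\sigma_k$.

For $(k,d)=(9,6)$, Lemma~\ref{lem:join} gives $\sigma_9=\Lambda(3,0)$. This is the zero set of the determinant of $\beta_F(s,s')=F(ss')$ on $S_3$. The differential of the determinant is a nonzero multiple of $c^2$ if the kernel is $\CC c$, as it is for general $F\in\sigma_9$. It is zero if the kernel is larger. This proves the assertion.

Let $d\le5$. We may assume that $\sigma_k$ is proper, and that $k\ge4$ by \cite{Kan,Han}. This leaves $d=4$ with $k=4,5$, and $d=5$ with $k=4,5,6$. Choose $(Z,\phi)\in B$ over $F$. No line meets $Z$ in length $4$ or more, since otherwise $F\in\Lambda(1,k-4)\subset\sigma_{k-1}$ by \eqref{eq:meet}.

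If $d=4$, then $Z$ imposes independent conditions on conics by Lemma~\ref{lem:relations}(i). So the form $F(ss')$ on $S_2$ has rank $k$. Products of elements of its kernel span a space of dimension $3$ for $k=4$ and $1$ for $k=5$. These numbers are the codimensions of $\sigma_4$ and $\sigma_5$, so $F$ is a smooth point.

If $d=5$, we may assume that \eqref{U} fails. By Lemmas~\ref{lem:half} and~\ref{lem:relations}(ii), we then have $k=6$, and $Z$ lies on a conic $q$. Choose a cubic through $Z$ that is not a multiple of $q$. If it had a line in common with $q$, the residual of $Z$ with respect to that line would have length at most $2$, which we have excluded. So $Z$ is a complete intersection of type $(2,3)$.

Let $\mathcal T$ be the tangent bundle of $\PP^2$, and consider $\beta_F(s,s')=F(s\wedge s')$ on the $15$-dimensional space $H^0(\mathcal T(1))$. Its rank is at most $12$ on $\sigma_6$. The Koszul complex gives $H^0(\II_Z\otimes\mathcal T(1))=qH^0(\mathcal T(-1))$, of dimension $3$. So restriction to $Z$ is surjective, and $\beta_F$ has rank $12$ with this kernel. The wedge products of kernel elements span $q^2S_1$, whose dimension $3$ is the codimension of $\sigma_6$. Thus $F$ is a smooth point.

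\smallskip
(iii) By Theorem~\ref{thm:general}, smoothness for $n\ge3$ is equivalent to stable smoothness. By Propositions~\ref{prop:proper} and~\ref{prop:compare}(i) and by \eqref{eq:Uiso}, this is equivalent to \eqref{U}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
At a singular point \eqref{U} fails, so Lemma~\ref{lem:half} applies at every point of the fibre. Together with Lemma~\ref{lem:relations}(ii) it gives (i).

For (ii), note that $8(2d-3)<(d+3)^2$, so (i) applies. If $e\ge4$, then $e(d+3-e)\ge4(d-1)>2k$. Hence $e\le3$ and $\deg(Z\cap C)\ge j_e$. By \eqref{eq:meet}, the singular point lies in $\Lambda(e,k-j_e)=\Lambda_e$.

Conversely, Lemma~\ref{lem:join} gives $\Lambda_e\subset\sigma_k$, and $\Lambda_1\subset\sigma_{k-1}$ if $d$ is odd. In the other cases, a general point of the span of $v_d(C)$ has at least two decompositions with $j_e$ points of $C$. When $2j_e>h$, this follows from a dimension count. When $e=3$ and $d$ is even, $v_d(C)$ is an elliptic normal curve of degree $2j_e$, and there are exactly two by \cite[Proposition 5.2]{CC}. So a general point of $\Lambda_e$ either lies in $\sigma_{k-1}$ or violates \eqref{U}. In both cases it is singular.
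\end{proof}

\section{Case of $k\le d+1$}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Theorem~\ref{thm:general}, $F$ is a smooth point if and only if it is stably smooth. So (i) follows from Proposition~\ref{prop:compare}.

(ii) The scheme $Z$ defines a smooth point $b\in B$ over $F$, and $f$ is proper. Suppose that $f$ is not an isomorphism over a neighbourhood of $F$. Then Lemma~\ref{lem:half} gives a relation $\psi$ with $d+2\le\ell(\psi)\le2k\le2d+2$. By Lemma~\ref{lem:relations}(i), there is a line with $2\deg(Z\cap L)\ge d+2$ or a conic with $2\deg(Z\cap C)\ge2d+2$. This contradicts \eqref{star}.

(iii) By Proposition~\ref{prop:compare}(i) and Lemma~\ref{lem:tangent}(ii), it suffices to show that $H^1(\II_Z^2(d))\ne0$ when \eqref{star} fails. Let $2Z$ be the scheme defined by $\II_Z^2$. For a line violating \eqref{star},
\[
\deg(2Z\cap L)=2\deg(Z\cap L)>d+1=h^0(\OO_L(d)).
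\]
If a conic $C$ violates \eqref{star}, then $k=d+1$ and $Z\subset C$. In the plane of $C$, the Gorenstein scheme $Z$ is a local complete intersection, so its conormal module has length $2k$. The equation of $C$ generates a submodule of length at most $k$. Therefore
\[
\deg(2Z\cap C)\ge2k>2d+1=h^0(\OO_C(d)).
\]
In both cases $2Z$ fails to impose independent conditions on $S_d$.
\end{proof}

\section{Concluding remark}\label{sec:end}

Two parts of the problem remain open. First, Theorem~\ref{thm:general} reduces the case $k\le n+1$ to the variety $M$ of concise forms of minimal border rank, but it does not list the singular points of $M$. For $k\le d+1$, Theorem~\ref{thm:small} identifies them with the Gorenstein singular points of $\cH$. For larger $k$ we have no such description.

Second, we have no necessary and sufficient criterion for concise forms when $n\ge3$ and $k>n+1$. The proof for $n=2$ relies on the properness of $f$ and on the smoothness of the Hilbert scheme, and neither is available in general. By Theorem~\ref{thm:plane}, for $d\ge7$ every smooth point of a proper secant variety of $v_d(\PP^2)$ is stably smooth. We do not know for which $(k,d)$ the same holds when $n\ge3$. Wherever it does, condition (iii) of Theorem~\ref{thm:general} describes the entire smooth locus.

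\end{document}
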